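# The Mott-Meissner phase of bosonic flux ladders of any size: spectral gap, currents and their readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting bosons on a ladder in a magnetic field can form an insulator that carries chiral currents. This Mott-Meissner phase has been observed in ladders of 48 sites. Here we prove that it exists at every system size, with an explicit gap to both charged and neutral excitations, in an explicit range of strong rung coupling. The proof allows any repulsion, any flux and unbounded occupations, and the gap persists in two-dimensional arrays of coupled ladders. We show that the rung currents are exponentially screened, and we extend the interaction scaling of the chiral current to fourth order with a bounded remainder. We also show that the established readout, combined with parity-projected imaging, misses a finite fraction of this current. No non-interacting double-well pulse can recover it, but a two-step sequence with the interactions left on does.

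---

Two-leg ladders are the smallest lattices in which a magnetic flux has orbital effects. Their Meissner and vortex phases [1] were first seen with weakly interacting atoms [2]. At one boson per rung, strong repulsion produces a Mott insulator [3] that can still carry Meissner currents [4–6]. Impertro *et al.* [7] realized this state on 48 sites. They identified it through its current pattern and interaction scaling, which they compared with numerics and with the second-order formula of Piraud *et al.* [5].

The theory of this phase rests on bosonization, low-order perturbation theory and numerics [3–6,8,9]. General stability theorems give a gap for sufficiently weak, unspecified leg coupling [10,11]. The explicit version of Bravyi, DiVincenzo and Loss [12] treats qubits, and on a chain it requires bond terms below $2^{-18}$ times the on-site gap. Grover [13] recently obtained a much better constant for the charge gap of the fermionic Hubbard model. A charge gap cannot identify the Meissner phase, however, since the vortex Mott insulator has one too and differs by its gapless neutral mode [5].

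In this work we bound the full gap of the soft-core model, for leg couplings up to $1/15$ of the on-site gap. We use the Kirkwood-Thomas, or coupled-cluster, ansatz as developed in Refs. [12,14–16]. The improved constant comes from a norm that weights each rung state separately and counts clusters only up to translation. The same estimates control the currents. We then determine which part of the current a quantum gas microscope records, and how to measure the rest. All results are analytical.

**Setup.** – We set $\hbar=1$ and study the effective Hamiltonian of Ref. [7] on $L$ rungs,

$$
\mathcal H=\sum_{l,r}\Big[-J\big(a^\dagger_{l,r+1}a_{l,r}+\text{h.c.}\big)+\frac U2 n_{l,r}(n_{l,r}-1)\Big]-K\sum_r\big(e^{ir\varphi}a^\dagger_{2,r}a_{1,r}+\text{h.c.}\big). \tag{1}
$$

Here $l=1,2$ labels the legs, $K>0$ and $0<U\le\infty$. The leg current is $\hat j_{l,r}=iJ(a^\dagger_{l,r+1}a_{l,r}-\text{h.c.})$, and the rung current $\hat j^\perp_r$ follows from the continuity equation. The chiral current $j_c$ is the bulk limit of $\langle\hat j_{2,r}-\hat j_{1,r}\rangle/2$.

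At $J=0$, moving a boson between two singly occupied rungs costs at least $2\Delta$, where

$$
\Delta=K+\frac U4-\sqrt{K^2+\frac{U^2}{16}} . \tag{2}
$$

This scale tends to $U/4$ for weak repulsion and to $K$ for hard-core bosons.

**Results.** – We begin with the spectrum. We allow ladders to lie side by side, with tunneling between neighboring legs, so that they form a two-dimensional lattice. The proofs are in the Supplementary Information (SI).

**Theorem 1 (gap).** *Take any finite array of rungs with arbitrary Peierls phases. Let the leg couplings have modulus at most $J$ and the inter-ladder couplings modulus at most $K'$. If*

$$J+K'\le\Delta/15,$$

*then at chemical potential $\mu=\Delta-K$ the ground state on the full Fock space is unique and half filled. Every other state lies higher by at least*

$$\gamma=\Delta-14(J+K'), \tag{3}$$

*and adding or removing $Q$ bosons costs at least $Q\gamma$. For a single hard-core ladder at $\varphi=\pi/2$, the same holds for $K\ge7.2J$ with $\gamma=K-6.5J$.*

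The bound holds along the entire rung-coupling ramp of Ref. [7], provided the ramp ends in this range. The minimum gap during preparation therefore stays bounded away from zero as the system grows.

Next we establish the Meissner current pattern. We abbreviate

$$
p=\frac2U+\frac1{4K},\qquad q=\frac1{4K},\qquad u=\frac1{2K+U}. \tag{4}
$$

**Theorem 2 (currents).** *Consider the open, half-filled ladder (1) with $\eta=15J/\Delta<1$. Let $\nu=\min(r-1,L-1-r)$ and $\nu'=\min(r-1,L-r)$. In the ground state, $\langle\hat j_{1,r}\rangle=-\langle\hat j_{2,r}\rangle$ and*

$$
|\langle\hat j_{2,r}\rangle-j_c|\le\frac\Delta2\,\eta^{2\nu+4},\qquad |\langle\hat j_r^\perp\rangle|\le\Delta\,\eta^{2\nu'+2}. \tag{5}
$$

*The current $j_c$ is analytic in $J$, and*

$$
\big|\,j_c-J^2(2p-u)\sin\varphi-J^4\partial_\varphi\varepsilon_4\big|\le\frac\Delta4\,\frac{\eta^6}{1-\eta^2}, \tag{6}
$$

*where $\varepsilon_4(\varphi)$ is given in Eq. (S11). At $\varphi=\pi/2$ one has $\partial_\varphi\varepsilon_4=[\varepsilon_4(\pi)-\varepsilon_4(0)]/2$, with*

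$$
\begin{aligned}
\varepsilon_4(0)&=12p^3+24pq^2-20q^3-\frac{8q^2}{4K+U}-4u\Big[\Big(5+\frac{8K}U\Big)p^2+2pq+q^2\Big],\\
\varepsilon_4(\pi)&=8u^3-4u^2(p+q)-\frac{8u^2}{4K+U}.
\end{aligned} \tag{7}
$$

Rung currents are thus confined to the ends, with a penetration depth of at most $1/(2\ln\eta^{-1})$ rungs. For $\sin\varphi\neq0$, the chiral current is nonzero at small $J$ and can vanish only at isolated values of $J$.

Since $2p-u=(4K+U)^2/[2KU(2K+U)]$, the leading term in Eq. (6) is that of Ref. [5]. The next term is sizable at the couplings $K/J=1.98$ and $U/J=11.02$ of Ref. [7], where it lowers the prediction from $0.549J$ to $0.429J$. That point lies outside the range of our remainder bound, so the second number is only a fourth-order estimate.

Lastly, we turn to detection. The established method [17,18] isolates a bond as a double well with sites $\mathrm L,\mathrm R$ and switches off $U$. It then rotates

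$$Y=\hat j/J=i(a_{\rm R}^\dagger a_{\rm L}-\text{h.c.})$$

into a density difference. The microscope records only the parities $\bar n_{\rm L,R}=n_{\rm L,R}\bmod2$. We write $N=n_{\rm L}+n_{\rm R}$, $I=\bar n_{\rm L}-\bar n_{\rm R}$ and $P=\bar n_{\rm L}\bar n_{\rm R}$.

We propose to keep the finite interaction $U$ on and apply two steps:

1. With tunneling frozen, apply a tilt $\delta\,n_{\rm R}$ for a time $2\pi/U$. This imprints the phase $\chi=2\pi\delta/U$.
2. Remove the tilt and let the atoms tunnel with amplitude $U/4$ for a time $\pi/(\sqrt2\,U)$.

Let $I_\chi$ and $P_\chi$ denote the mean values recorded afterwards.

**Theorem 3 (readout).**

*(a) For $N\le2$, the signal $\langle I\rangle$ is independent of the interaction during the pulse. In the ground state of Theorem 2, the established method returns*

$$
j_c^{\rm par}=J^2\,\frac{U+4K}{2KU}\sin\varphi+O(J^4)=\frac{U+2K}{U+4K}\,j_c+O(J^4). \tag{8}
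$$

*(b) Every state with fixed even $N$ has a partner with the opposite current and the same parity statistics after any double-well sequence at $U=0$.*

*(c) For an arbitrary state, the two-step sequence gives*

$$
\langle Y\rangle=\frac{I_\pi-I_0}{2\sin(\pi/\sqrt8)}+2\big(P_{\pi/2}-P_{3\pi/2}\big), \tag{9}
$$

*up to an error of at most $\langle(N+2)\mathbb 1_{N\ge3}\rangle$. In the ground state of Theorem 2, the resulting error in the current is $O(J^4)$.*

The missing current is carried by bonds that hold two atoms. Its share does not vanish as $J\to0$: at the ratio $U/K$ quoted above it tends to 21%. The numerics of Ref. [7] account for parity projection, whereas the closed formula used there does not. Equation (8) is the closed formula for the recorded signal, and Eq. (9) reduces the relative bias from order one to $O(J^2)$ without a Feshbach ramp.

Part (a) also narrows down the error budget. Reference [7] suggests residual interactions during the rotation as one cause of its reduced current amplitudes. For its two-atom plaquettes this cause is excluded, within the single-band model with isolated wells and ideal parity projection.

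**Discussion.** – We have shown that the Mott-Meissner phase survives at arbitrary size, with explicit bounds on its gap and penetration depth. We have also refined its interaction scaling and given a readout that includes the two-atom part of the current.

Theorems 1 and 2 concern ground states of the static model and do not address Floquet heating. They also fall short of the experimental point $K/J\approx2$: at $U=10K$, for example, they require $K/J\gtrsim19$. For the hard-core charge gap alone, the argument of Ref. [13] appears to carry over and would reach $K/J>4.83$. Proving a neutral gap at such couplings remains open.

Equation (9) holds at any coupling and temperature. For $U/h\approx780$ Hz, the two steps last 1.28 ms and 0.45 ms. The sequence has not been tested, and static site offsets would have to be calibrated because they add to $\chi$.

---

# Supplementary Information

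## I. Rung spectrum

We gauge the phases off the rungs and introduce $b=(a_1+a_2)/\sqrt2$ and $d=(a_1-a_2)/\sqrt2$, with Fock states $|n_bn_d)$. Up to a constant, the Hamiltonian at $\mu=\Delta-K$ is

$$H=H_0+\sum_{\mathsf b}V_{\mathsf b},\qquad H_0=\sum_xh_x .$$

Here $x$ runs over rungs and $V_{\mathsf b}$ is the tunneling between two neighboring rungs. The rung term is $h=h'-\Delta(n-1)$, where

$$
h'=2Kn_d+\frac U4\Big[(b^2+d^2)^\dagger(b^2+d^2)+4n_bn_d\Big]. \tag{S1}
$$

We split the rung space into $h$-invariant *types* $\alpha$. These are the states $g=|10)$ and $s=|01)$, and the whole $n$-particle sector for each $n\neq1$. We have $hg=0$, and we claim that $h\ge\Delta e_\alpha$ on type $\alpha$, with

$$
e_g=0,\qquad e_0=e_2=1,\qquad e_s=2,\qquad e_n=n+1\quad(n\ge3). \tag{S2}
$$

The types $0$ and $s$ are immediate from $\Delta\le\min(K,U/4)$. The parity of $n_d$ is conserved. On $\{|20),|02)\}$ and $\{|30),|12)\}$, respectively, $h'$ equals

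$$
\begin{pmatrix}U/2&U/2\\U/2&4K+U/2\end{pmatrix},\qquad
\begin{pmatrix}3U/2&\sqrt3U/2\\ \sqrt3U/2&4K+5U/2\end{pmatrix}. \tag{S3}
$$

For $n=2$, the first matrix has lowest eigenvalue $2\Delta$, and $h'=2K+U$ on $|11)$.

For $n=3$, we use the characteristic equation $KU=4K\Delta+U\Delta-2\Delta^2$ of the first matrix. The second matrix minus $6\Delta$ then has determinant $3(U-2\Delta)(U-4\Delta)\ge0$, and its diagonal is nonnegative. For odd $n_d$, the interaction is at least $U$, so $h'\ge2K+U\ge6\Delta$. Hence $h\ge4\Delta$.

For $n\ge4$, the interaction is at least $Un(n-2)/4$. This gives $h\ge\Delta(n^2-3n+1)\ge\Delta(n+1)$.

For $U=\infty$, only the types $g,s,0,2$ occur and $h=Ke_\alpha$.

## II. Spectral gap

### A. Cluster ansatz

We regard the rungs as a finite subset of $\mathbb Z^2$ and set $\Omega=\bigotimes_xg$. A *pattern* $\tau$ assigns a type to each rung. Its support is the set of rungs with $\tau_x\ne g$.

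Choose weights $w_\alpha>0$ with $w_g=1$. Writing $\psi_\tau$ for the component of $\psi$ with pattern $\tau$, define

$$
e(\tau)=\sum_xe_{\tau_x},\qquad w(\tau)=\prod_xw_{\tau_x},\qquad \|\psi\|_w=\sum_\tau w(\tau)\|\psi_\tau\| .
$$

A vector $C_\tau$ with nonempty support defines a *cluster*, the operator $|C_\tau\rangle\langle g\cdots g|$ on that support. Clusters commute, and the product of two overlapping clusters vanishes. The commutator of $H_0$ with a cluster is again a cluster.

Let $C=\sum_\tau C_\tau$ contain only number-conserving clusters. Such operators form a finite-dimensional space. The vector $\Psi=e^C\Omega$ is an eigenvector of $H$ if, for all nonempty $\tau$,

$$
C_\tau=\Phi(C)_\tau:=-H_0^{-1}\sum_{\mathsf b}F_{\mathsf b}(C)_\tau,\qquad F_{\mathsf b}(C)=e^{-C}V_{\mathsf b}e^C\Omega . \tag{S4}
$$

Set $C_\tau=0$ for patterns that do not fit into the system, and let $m_\tau$ be the maximum of $w(\tau)\|C_{\tau'}\|$ over all translates $\tau'$ of $\tau$. Our norm is a sum over translation classes,

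$$
|||C|||=\sum_{[\tau]}e(\tau)\,m_\tau .
$$

By translation invariance of $m$, it equals $S_x(m):=\sum_\tau e_{\tau_x}m_\tau$ for every $x$.

### B. Bond estimate

Assume that the block of $V_{\mathsf b}$ from types $(\alpha,\beta)$ to $(\alpha',\beta')$ has norm at most $J_i\,t(n_x',n_y'|n_x,n_y)$. Here $i=1,2$ is the direction of $\mathsf b=(x,y)$, and $t$ depends only on the particle numbers and vanishes unless exactly one boson moves. Let $\mathcal J=J_1+J_2$.

Fix $\rho>0$. Set $\hat w_1=\omega:=1+\rho+w_s$ and $\hat w_n=w_n$ for $n\ne1$. Define

$$
k_{\alpha\beta}=\sum_{n_x',n_y'}t(n_x',n_y'|n_x,n_y)\,\frac{\hat w_{n_x'}\hat w_{n_y'}}{w_\alpha w_\beta}. \tag{S5}
$$

Suppose that $k_{\alpha\beta}\le\kappa(e_\alpha+e_\beta)/2$ for all $(\alpha,\beta)\ne(g,g)$, and put

$$
M=k_{gg}+\kappa\rho(1+\rho),\qquad \Lambda=\kappa\Big[1+2\rho+\frac{2\rho(1+\rho)}\omega\Big]. \tag{S6}
$$

Clusters that miss $\mathsf b$ cancel in $F_{\mathsf b}(C)$. Each remaining nonzero term has three factors:

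- at most two disjoint clusters to the right of $V_{\mathsf b}$, which fix the input types $(\alpha,\beta)$;
- one block of $V_{\mathsf b}$;
- at most two disjoint clusters to its left, which can meet $\mathsf b$ only on rungs with output type $g$.

The weight of the resulting pattern is the product of the cluster weights times $w_{\alpha'}w_{\beta'}/(w_\alpha w_\beta)$. Bounding each factor by its norm therefore gives

$$w(\tau)\|F_{\mathsf b}(C)_\tau\|\le\mathcal M_{\mathsf b}(\tau;m).$$

The polynomial $\mathcal M_{\mathsf b}$ has nonnegative coefficients and is covariant under translations. By the product rule, its derivatives bound those of $F_{\mathsf b}$ in the same way.

Now sum over $\tau$, including the empty pattern. The left clusters contribute at most a factor $1+S_x$ if rung $x$ has output $g$, and likewise for $y$. The sum over outputs is thus bounded by $J_ik_{\alpha\beta}$, with $\omega$ replaced by $1+S_x+w_s$ on rung $x$ and by $1+S_y+w_s$ on rung $y$. The right clusters, summed with the factor $(e_\alpha+e_\beta)/2$, contribute at most

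$$\tfrac12(S_x+S_y)+S_xS_y .$$

Both bounds hold coefficient by coefficient, so they may be differentiated.

For $S_x,S_y\le\rho$, the derivative of the output sum with respect to $S_x$ or $S_y$ is at most $J_ik_{\alpha\beta}/\omega$. It vanishes for the input $(g,g)$, whose outputs have no singly occupied rung. Hence, for $|||C|||\le\rho$ and any nonnegative direction $m'$,

$$
\sum_\tau\mathcal M_{\mathsf b}\le J_iM,\qquad
\sum_\tau\partial_{m'}\mathcal M_{\mathsf b}\le J_i\Lambda\,\frac{S_x(m')+S_y(m')}2 . \tag{S7}
$$

The direction $m'$ need be neither translation invariant nor number conserving.

### C. Ground state and gap

Assume

$$\mathcal JM\le\Delta\rho,\qquad \mathcal J\Lambda<\Delta. \tag{S8}$$

On pattern $\tau$ we have $\|H_0^{-1}\|\le1/(\Delta e(\tau))$, which cancels the factor $e(\tau)$ in the norm. By covariance, summing over classes $[\tau]$ and all bonds of one direction is the same as summing over all nonempty $\tau$ at one fixed bond.

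The first bound in Eq. (S7) now shows that $\Phi$ maps the ball $|||C|||\le\rho$ into itself. The second shows that $\Phi$ has Lipschitz constant at most $\mathcal J\Lambda/\Delta<1$ on this ball. Its fixed point gives an eigenvector $\Psi$, whose energy we call $E$.

The operator $e^{-C}(H-E)e^C$ annihilates $\Omega$. For any cluster $W$ with pattern $\tau$, charged or not, $[W,C]=0$ gives

$$
e^{-C}(H-E)e^C\,W\Omega=(H_0+D)W\Omega,\qquad DW\Omega:=\sum_{\mathsf b}e^{-C}[V_{\mathsf b},W]e^C\Omega .
$$

The last expression is the derivative of $\sum_{\mathsf b}F_{\mathsf b}$ in the direction $W$. Each rung belongs to at most two bonds per direction, so Eq. (S7) yields

$$
\|DW\Omega\|_w\le\mathcal J\Lambda\,e(\tau)\,\|W\Omega\|_w. \tag{S9}
$$

Consider the finite-dimensional sector with $Q\ge0$ extra or missing bosons. All its nonempty patterns have $e(\tau)\ge\max(1,Q)$. For real $z<\max(1,Q)(\Delta-\mathcal J\Lambda)$, they therefore satisfy

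$$\frac{\mathcal J\Lambda\,e(\tau)}{\Delta e(\tau)-z}<1 .$$

By Eq. (S9) and a Neumann series, the compression of $H_0+D-z$ to the nonempty patterns is invertible. The eigenvalues of $H-E$ are real. Apart from the simple zero belonging to $\Psi$, they are thus at least $\max(1,Q)(\Delta-\mathcal J\Lambda)$. In particular, $\Psi$ is the unique ground state.

### D. Choice of weights

**Arbitrary repulsion.** – Let $|\zeta_l|\le1$. The Cauchy-Schwarz inequality gives

$$\Big|\Big\langle\psi'\Big|\sum_l\zeta_l\,a^\dagger_{l,y}a_{l,x}\Big|\psi\Big\rangle\Big|\le\|n_y^{1/2}\psi'\|\,\|n_x^{1/2}\psi\|,$$

and the same bound holds for an inter-ladder hop. We may therefore take $\mathcal J=J+K'$, with $t=\sqrt{n_x(n_y+1)}$ for a hop from $x$ to $y$. Equation (S5) factorizes as

$$
k_{\alpha\beta}=f^-_\alpha f^+_\beta+f^+_\alpha f^-_\beta,\qquad f^-_\alpha=\frac{\sqrt n\,\hat w_{n-1}}{w_\alpha},\qquad f^+_\alpha=\frac{\sqrt{n+1}\,\hat w_{n+1}}{w_\alpha},
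$$

where $n$ is the particle number of type $\alpha$. We choose $\rho=1/4$ and the following weights, for which $\omega=1.6$.

| type | $e$ | $w$ | $f^-$ | $f^+$ |
|---|---|---|---|---|
| $g$ | 0 | 1 | $1/\sqrt2$ | 1 |
| $s$ | 2 | 0.35 | $1/(0.35\sqrt2)$ | $1/0.35$ |
| 0 | 1 | $1/\sqrt2$ | 0 | $1.6\sqrt2$ |
| 2 | 1 | $1/\sqrt2$ | 3.2 | $\sqrt3/4$ |
| $n\ge3$ | $n+1$ | $4^{2-n}/\sqrt2$ | $4\sqrt n$ | $\sqrt{n+1}/4$ |

Then $k_{gg}=\sqrt2$. The symmetric ratios $2k_{\alpha\beta}/(e_\alpha+e_\beta)$ have the following upper bounds.

| | $g$ | $s$ | 0 | 2 | $n'\ge3$ |
|---|---|---|---|---|---|
| $s$ | 4.05 | 5.78 | | | |
| 0 | 3.20 | 3.05 | 0 | | |
| 2 | 7.02 | 6.68 | 7.25 | 2.78 | |
| $n\ge3$ | 3.65 | 6.94 | 6.28 | 1.84 | 2 |

The first four entries of the last row are evaluated at $n=3$. This suffices because $\sqrt n/(n+j)$ and $\sqrt{n+1}/(n+j)$ decrease for $n\ge3$ and $j=1,2,3$. The last entry follows from $\sqrt{n(n'+1)}+\sqrt{n'(n+1)}\le n+n'+1$.

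With $\kappa=7.25$ we obtain $M/\rho<14.8$ and $\Lambda<13.8$. Equation (S8) therefore holds for $\mathcal J\le\Delta/15$.

**Hard-core bosons.** – For the ladder (1), substitute $a_{1,r}\to e^{-ir\varphi/2}a_{1,r}$ and $a_{2,r}\to e^{ir\varphi/2}a_{2,r}$. With $y=x+1$, this gives $V_{\mathsf b}=-J(T+T^\dagger)$, where

$$
T=(c\,b_y^\dagger+i\sigma d_y^\dagger)\,b_x+(c\,d_y^\dagger+i\sigma b_y^\dagger)\,d_x,\qquad c=\cos\frac\varphi2,\quad\sigma=\sin\frac\varphi2. \tag{S10}
$$

For $U=\infty$, the operator $b$ maps $2\to g\to0$ and $d$ maps $2\to s\to0$, all with unit modulus. At $\varphi=\pi/2$ every nonzero block thus has norm $J/\sqrt2$. We take $\mathcal J=J/\sqrt2$ and $t=1$ for each allowed hop.

Choose $\rho=0.4$, $w_s=0.5$ and $w_0^2=w_2^2=0.95$, so that $\omega=1.9$. The nonzero values of $k$ are

$$k_{gg}=k_{0g}=k_{2g}=1.9,\qquad k_{sg}=k_{0s}=k_{2s}=k_{02}=3.8,\qquad k_{ss}=7.6 .$$

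Hence $\kappa=3.8$, $M/\rho=10.07<7.2\sqrt2$ and $\Lambda=9.08<6.5\sqrt2$. This proves Theorem 1. ∎

## III. Currents

### A. Analyticity

Give each bond of a single ladder its own coupling, $V_r=-J_r(T+T^\dagger)$, with complex $|J_r|\le\Delta/15$. The construction of $C$ and the bound (S9) do not use hermiticity of $V_r$. As a uniform limit of polynomial iterates, $C$ is analytic inside this polydisc.

Define a linear functional by $\mathcal L(\Omega)=1$ and $\mathcal L(\psi)=-\mathcal L(DH_0^{-1}\psi)$ for $\psi\perp\Omega$. By Eq. (S9), iterating this relation converges uniformly. Thus $\mathcal L$ is unique and analytic, and $|\mathcal L(\psi)|\le\|\psi\|_w$.

For real couplings, $\psi\mapsto\langle\Psi|e^C\psi\rangle/\|\Psi\|^2$ obeys the same two relations. Ground-state expectation values are therefore

$$\langle O\rangle=\mathcal L(e^{-C}Oe^C\Omega).$$

A leg current satisfies the same block bounds as $V_r$. By Eq. (S7), $\langle\hat j_{l,r}\rangle$ extends to an analytic function bounded by $\Delta\rho=\Delta/4$, for every $L$.

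### B. Screening

Changing the sign of all modes to the right of bond $k$ reverses $J_k$ alone. Hence $\langle\hat j_{l,r}\rangle$, which includes the prefactor $J_r$, is even in every coupling. If $J_k=0$, the unique ground state factorizes and the couplings beyond $k$ drop out.

Each Taylor monomial therefore involves an interval of bonds containing $r$, with every coupling at least squared. Its coefficient does not depend on $L$ and is invariant under translation.

Now set all $J_k=J$. Through order $J^{2\nu+2}$, the coefficients equal their bulk values. By Cauchy's estimate, the coefficient of $J^n$ is at most $(\Delta/4)(15/\Delta)^n$ in modulus. The bulk limit therefore exists for $|J|<\Delta/15$, is analytic, and is bounded by $\Delta/4$. Summing the even orders $n\ge6$ gives the remainder in Eq. (6).

In a stationary state of an open ladder, no net current crosses a cut, so $\langle\hat j_{1,r}\rangle=-\langle\hat j_{2,r}\rangle$. The difference $\langle\hat j_{2,r}\rangle-j_c$ is bounded by $\Delta/2$ and is $O(J^{2\nu+4})$. The Schwarz lemma gives the first bound in Eq. (5).

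Continuity gives $|\langle\hat j_r^\perp\rangle|=|\langle\hat j_{2,r}-\hat j_{2,r-1}\rangle|$, which yields the second bound on interior rungs. On an end rung only one leg current appears, and it is at most $\Delta\eta^2/4$.

### C. Fourth order

Write the bulk energy per rung as $\varepsilon=\varepsilon_2J^2+\varepsilon_4J^4+\dots$. In the gauge (S10), the Hellmann-Feynman theorem gives $j_c=\partial_\varphi\varepsilon$ order by order. At half filling, all energy denominators are sums of $h'$.

Let $\mathcal T=\sum_{\mathsf b}(T+T^\dagger)$, and let $R$ be the inverse of $H_0$ on $\Omega^\perp$, with $R\Omega=0$. The first-order state is $\Psi_1=R\mathcal T\Omega$. By Eq. (S3), it contains $(0,\psi)+(\bar\psi,0)$ on each bond, where the bar denotes complex conjugation and

$$
\psi=\sqrt2\,c\,\big[p|20)-q|02)\big]+i\sigma u|11).
$$

The energy and the squared norm per bond are

$$
\varepsilon_2=-2(2c^2p+\sigma^2u),\qquad \mathcal N=2\big[2c^2(p^2+q^2)+\sigma^2u^2\big].
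$$

The total fourth-order energy is $E_4=-\langle\mathcal T\Psi_1|R|\mathcal T\Psi_1\rangle-E_2\|\Psi_1\|^2$. Each ordered pair of disjoint bonds contributes $\mathcal N\varepsilon_2$ to the first term, which cancels its share of the second. Each bond overlaps three bonds, so $-3\mathcal N\varepsilon_2$ per rung is left over. The remaining parts of $\mathcal T\Psi_1$ follow from

$$b\psi=2cp\,g+i\sigma u\,s,\qquad d\psi=i\sigma u\,g-2cq\,s .$$

**Two hops on one bond.** – The state $(s,s)$ has amplitude $2(\sigma^2u-2c^2q)$ and energy $4K$. The states $(g,s)$ and $(s,g)$ have amplitudes $\pm2ic\sigma(p+q)$, which cancel between neighboring bonds in the bulk.

**Hole and pair two rungs apart.** – Either a boson leaves the pair or the hole moves. Adding both processes gives $(0,g,G)+(0,s,S)$ and the conjugate mirror image, with

$$
\begin{aligned}
G&=\sqrt2\big[(3c^2p-\sigma^2u)|20)-c^2q|02)\big]+2ic\sigma(p+u)|11),\\
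S&=i\sqrt2\,c\sigma\big[(p+u-2q)|20)-q|02)\big]-2(\sigma^2u+c^2q)|11).
\end{aligned}
$$

**Three bosons on a rung.** – The state is $(0,Z,0)$, with

$$
Z=2\,\mathrm{Re}\big[(cb^\dagger-i\sigma d^\dagger)\psi\big]=2\sqrt2\big[\sqrt3\,c^2p|30)+(\sigma^2u-c^2q)|12)\big].
$$

These components are mutually orthogonal and are not mixed by $H_0$. Therefore

$$
\varepsilon_4=-3\mathcal N\varepsilon_2-4q(\sigma^2u-2c^2q)^2-2\Big\langle G\Big|\frac1{h'}\Big|G\Big\rangle-2\Big\langle S\Big|\frac1{h'+2K}\Big|S\Big\rangle-\Big\langle Z\Big|\frac1{h'}\Big|Z\Big\rangle . \tag{S11}
$$

Here $h'$ is given by Eq. (S3) and equals $2K+U$ on $|11)$. Setting $\sigma=0$ or $c=0$ gives Eq. (7). Equation (S11) is a quadratic form in $(c^2,\sigma^2)$, and $c^2\sigma^2$ is stationary at $\varphi=\pi/2$. This gives the stated derivative and completes the proof of Theorem 2. ∎

As a check, take $K\to\infty$. Then $\varepsilon=-4\tilde J^2/\tilde U+4\tilde J^4/\tilde U^3+\dots$ with $\tilde J=cJ$ and $\tilde U=U/2$. This is the known series for the Bose-Hubbard chain at unit filling [19].

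## IV. Current measurement

Tilt and tunneling pulses are the operations demonstrated in Ref. [18]. Double-well pulse sequences for measuring fermionic observables were designed in Ref. [20]. All pulses conserve $N$, so we treat each sector separately.

### A. Parity-projected signal

For even $N$ the two parities agree, so $I=0$. For $N=1$ the interaction has no effect. This proves the first statement of Theorem 3(a).

We next need an estimate on the sectors $N\ge3$. Let $\mathcal E$ be a $J$-independent, number-conserving operator on a leg bond that vanishes for $N\le2$ and is odd under $(-1)^{n_{\rm R}}$. The state $\Omega$ has no component with $N\ge3$, so $\langle\mathcal E\rangle=O(J^2)$. The transformation $a_{l,r}\to(-1)^ra_{l,r}$ reverses both $J$ and $\mathcal E$, so $\langle\mathcal E\rangle$ is odd in $J$. Hence

$$J\langle\mathcal E\rangle=O(J^4). \tag{S12}$$

At $U=0$, a quarter-period rotation maps $n_{\rm L}-n_{\rm R}$ to $-Y$. For odd $N$, the signal $I$ is an odd function of $n_{\rm L}-n_{\rm R}$. The established method thus measures $Y\mathbb 1_{N=1}+\mathcal E$, with $\mathcal E$ as above.

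In the first-order state $(0,\psi)$, a leg bond has $N=1$ exactly when the pair has one boson on each leg. That pair state is $[|20)-|02)]/\sqrt2$, and its amplitude is $Jc(p+q)$. The matrix elements of $\hat j_{2,r}$ from $\Omega$ to this configuration and to its mirror image are $iJe^{-i\varphi/2}/2$ and its conjugate. They sum to $J\sigma$, so

$$
j_c^{\rm par}=2J^2c\sigma(p+q)+O(J^4),
$$

which is Eq. (8).

### B. Non-interacting sequences

Let $\mathbf S$ be the Schwinger spin of the double well, with $2S_z=n_{\rm L}-n_{\rm R}$ and $2S_y=Y$. At $U=0$, every sequence is a rotation of $\mathbf S$. For even $N$, the only recorded observable is $(-1)^{n_{\rm L}}$. In the Heisenberg picture it becomes $(-1)^{N/2}e^{i\pi\mathbf n\cdot\mathbf S}$ for some axis $\mathbf n$.

Antiunitary spin reversal, $\mathbf S\to-\mathbf S$, leaves this operator invariant for every $\mathbf n$ and reverses $Y$. This proves part (b).

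### C. Interacting sequence

In the first step the interaction phase is $e^{-i\pi n(n-1)}=1$ on each site, so the evolution is $e^{-i\chi n_{\rm R}}$. With $X=a^\dagger_{\rm L}a_{\rm R}+\text{h.c.}$, it acts as

$$X\to X\cos\chi+Y\sin\chi,\qquad Y\to Y\cos\chi-X\sin\chi .$$

For $N=0$, both sides of Eq. (9) vanish.

For $N=1$ we have $P=0$. The second step maps $I$ to $(n_{\rm L}-n_{\rm R})\cos\vartheta-Y\sin\vartheta$, with $\vartheta=\pi/\sqrt8$. Hence $I_\pi-I_0=2\langle Y\rangle\sin\vartheta$.

For $N=2$ we have $I=0$ and, in the site basis, $P=|1,1\rangle\langle1,1|$. Let $\Pi$ project onto the span of $|1,1\rangle$ and $(|2,0\rangle+|0,2\rangle)/\sqrt2$, and let $\tau^x,\tau^z$ be Pauli matrices in this basis. The third state decouples in the second step. We have

$$
P=\tfrac12(\Pi+\tau^z),\qquad X=2\tau^x,\qquad \Pi H_{\rm DW}\Pi=\tfrac U2(\Pi-\tau^z-\tau^x).
$$

Evolving for the time $\pi/(\sqrt2\,U)$ is a $\pi$ rotation that exchanges $\tau^z$ and $\tau^x$. It maps $P$ to $\Pi/2+X/4$. Since $\Pi$ commutes with $(-1)^{n_{\rm R}}$, its contribution cancels between $\chi$ and $\chi+\pi$. Hence $P_{\pi/2}-P_{3\pi/2}=\langle Y\rangle/2$.

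Equation (9) is therefore exact for $N\le2$. For $N\ge3$, only one of its two terms can be nonzero, and that term is at most 2 in modulus, while $\|Y\|=N$. This gives the stated error bound. The error operator is odd under $(-1)^{n_{\rm R}}$, because this operation shifts $\chi$ by $\pi$. Equation (S12) then completes the proof of Theorem 3. ∎
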